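\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ze}{\zeta}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bdet}{\operatorname{\mathbf{det}}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stratification by solutions to the metrizability equation]
{A short proof of the stratification theorem for solutions to the
c-projective metrizability equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

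\begin{abstract}
Flood and Gover proved that a solution of the c-projective metrizability
equation with non-degenerate prolongation divides the manifold into open
quasi-K\"ahler regions and an almost CR hypersurface, which is their
c-projective infinity. We give an elementary proof of the full theorem, in
every signature and without assuming integrability. The solution is treated as
a Hermitian matrix, and the theorem follows from three classical identities for
its adjugate. Differentiating one of them once gives the Levi form. No tractor
connection, inverse tractor or adapted boundary scale is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(M,J)$ be an almost complex manifold of real dimension $2m\geq4$. An affine
connection is \emph{complex} if it preserves $J$, and \emph{minimal} if its
torsion is conjugate linear in each argument. An \emph{almost c-projective
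structure} is a class $\bD$ of minimal complex connections sharing their
$J$-planar curves. The Hermitian metrics preserved by members of $\bD$ are
governed by the \emph{c-projective metrizability equation}
\begin{equation}\label{meteq}
\nabla_c\ze^{ab}-\frac1m\delta_c^{(a}\nabla_d\ze^{b)d}
-\frac1mJ_c^{(b}J_e^{a)}\nabla_d\ze^{ed}=0,\qquad \nabla\in\bD,
\end{equation}
whose unknown $\ze$ is a Hermitian form on $T^*M$ with values in the density
bundle $\cE(-1,-1)_\R$; see \cite{CEMN,CG}. A solution gives a metric away from
its \emph{degeneracy locus} $\cD(\ze)$, the zero set of its determinant.

To $\ze$ one attaches its prolongation $L(\ze)$, a Hermitian form on the
cotractor bundle, which has complex rank $m+1$. Concretely, $L(\ze)$ is the
matrix of $\ze$ bordered by one extra row and column, see \eqref{L}. Our purpose
is to give a short proof of the following theorem of Flood and Gover
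\cite[Theorem 1.1]{FG}.

\begin{theorem}\label{main}
Let $\ze$ solve \eqref{meteq} on an almost c-projective manifold $(M,J,\bD)$,
suppose that $L(\ze)$ is everywhere non-degenerate, and put $\tau=\bdet(\ze)$.

When $L(\ze)$ is definite, $\cD(\ze)=\varnothing$ and $\sgn(\tau)\tau\ze$ is the
inverse of a quasi-K\"ahler metric on $M$ whose canonical connection lies in
$\bD$.

When $L(\ze)$ has signature $(p+1,q+1)$ with $p,q\geq0$, the set $M_0=\cD(\ze)$,
unless empty, is a smooth embedded separating real hypersurface. Moreover:
\begin{enumerate}[(i)]
\item $M=M_+\sqcup M_0\sqcup M_-$, where the signature of $\ze$ is $(p+1,q)$ on
$M_+$, $(p,q,1)$ on $M_0$, and $(p,q+1)$ on $M_-$.
\item On $M_\pm$ the tensor $\sgn(\tau)\tau\ze$ is the inverse of a
quasi-K\"ahler metric $g_\pm$ with the signature of $\ze$. Its canonical
connection $\nabla^\ze$ lies in $\bD$, and its scalar curvature $R^{g_\pm}$ is
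nowhere zero.
\item $M\setminus M_\mp$ is a manifold with boundary $M_0$, and on its interior
$\nabla^\ze$ is c-projectively compact. In particular, for closed $M$ this
gives a c-projective compactification $(M\setminus M_\mp,J,\bD)$ of
$(M_\pm,J,\nabla^\ze)$.
\item $J$ induces on $M_0$ an almost CR structure of hypersurface type which is
Levi non-degenerate of signature $(p,q)$.
\end{enumerate}
\end{theorem}

Signatures are counted over $\C$, and a third entry records the nullity. Metrics
may be indefinite. As in \cite[Section 2.12]{FG} and \cite{CG}, the scalar
curvature of a quasi-K\"ahler metric is that of its canonical connection. For
integrable $J$ it is the Riemannian scalar curvature.

For parallel $L(\ze)$ the stratification goes back to \v{C}ap, Gover and Hammerl
\cite{CGH}, and the real projective version of the theorem is in \cite{FGproj}.
The proof in \cite{FG} has two stages. In the first, following a method of
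\v{C}ap and Gover \cite{CGscal,CG}, $L(\ze)$ is inverted and the inverse is
differentiated with the tractor connection. In the second, the Thomas
$D$-operator is used to build a special boundary scale, a device attributed
there to Porath, and the Levi form is extracted from the components of the
inverse in that scale.

We replace both stages by Lemma \ref{key}, which consists of Jacobi's formula,
Cramer's rule and the expansion of a bordered determinant. It holds in every
scale and for every solution, and it gives
\[
\det L(\ze)=\rho\tau-\tfrac12\,d\tau(\mu),
\]
where the vector field $\mu$ and the function $\rho$ come from the border of
$L(\ze)$. So $\tau$ and $d\tau$ cannot vanish together. The same lemma yields the
metrics and, after one differentiation, the Levi form.

Several ingredients have earlier sources. Determinants and adjugates of solutions
are standard tools in c-projective geometry \cite[Section 5]{CEMN}. In real
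projective geometry, counterparts of the identities of Lemma \ref{key} are
recorded by Kopi\'nski and Valenti \cite[Sections 2.3 and 3]{KV}, who take the
underlying cofactor identities from 2023 work of Porath. In \cite{KV} they are
expressed through the inverse tractor, for a metric already known to be
projectively compact. The link between $\det L(\ze)$ and scalar curvature is from
\cite{CGscal,CG}, and the description of the Levi form as the inverse of $\ze$
is in \cite{FG}. What is contributed here is the direct route from
\eqref{meteq} to these identities and from them to the whole theorem. From
tractor theory we use only the formula for $L(\ze)$, which is needed to state
the hypothesis.

Section \ref{background} gives the definitions and puts \eqref{meteq} in matrix
form. Section \ref{results} contains the proof, followed by the flat model.

\section{C-projective geometry}\label{background}

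The material of this section is standard, and the conventions are those of
\cite{CG,FG}. We regard $TM$ as a complex vector bundle, with $i$ acting as $J$.

\subsection{Connections and densities}
Let $\Upsilon$ be a real one-form and $u$ the complex linear one-form with real
part $\Upsilon$. We write $\hat\nabla=\nabla+\Upsilon$ for the connection
\[
\hat\nabla_XY=\nabla_XY+u(X)Y+u(Y)X.
\]
Starting from any $\nabla\in\bD$, these connections make up $\bD$. They all have
the same torsion $T$.

The bundles $\cE(w,w)_\R$ are the real powers of the oriented line bundle
$\cE(m+1,m+1)_\R=\Lambda_\R^{2m}TM$. On sections of $\cE(1,1)_\R$ one has
$\hat\nabla\sigma=\nabla\sigma+2\Upsilon\sigma$. A \emph{scale} is a positive
section $\sigma$ of $\cE(1,1)_\R$, and scales exist globally. Each is preserved
by exactly one member of $\bD$, namely
$\nabla^\sigma=\nabla-\frac{\nabla\sigma}{2\sigma}$. Hence, for every positive
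function $r$,
\begin{equation}\label{rescale}
\nabla^{r\sigma}+\frac{dr}{2r}=\nabla^\sigma .
\end{equation}

\subsection{C-projective compactness and CR structures}
A minimal complex connection $\nabla$ on the interior of a manifold with boundary
is \emph{c-projectively compact} (of order $2$) if, near each boundary point,
$\nabla+\frac{dr}{2r}$ extends smoothly to the boundary for some defining
function $r\geq0$.

A real hypersurface $\Sigma\subset M$ carries the \emph{almost CR structure of
hypersurface type} $(H,J|_H)$, where $H=T\Sigma\cap JT\Sigma$. It is \emph{Levi
non-degenerate of signature $(p,q)$} if, for some one-form $\theta$ on $\Sigma$
with kernel $H$, the Levi form $d\theta(X,JY)$ on $H$ is the real part of a
non-degenerate Hermitian form of that signature.

\subsection{Admissible metrics}\label{admissible}
Suppose that a Hermitian metric $g$ is preserved by a minimal complex connection
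$\nabla$. Then $\nabla$ is called the \emph{canonical connection} of $g$, and
$R^g=g^{ab}R_{ab}$, where $R_{ab}$ is the Ricci tensor of $\nabla$.

Such a metric is quasi-K\"ahler. We recall the reason from
\cite[Proposition 7]{CG}. Write the Levi-Civita connection as
$\nabla^{LC}=\nabla+A$ and put $t(X,Y,Z)=g(T(X,Y),Z)$. The Koszul formula gives
\[
2g(A(X,Y),Z)=-t(X,Y,Z)+t(Y,Z,X)-t(Z,X,Y).
\]
By minimality, $J$ can be moved from any argument of $t$ to any other. The same
is then true on the left, so $A$ is conjugate linear in each argument. Thus
$(\nabla^{LC}_XJ)Y=-2JA(X,Y)$ changes sign when $(X,Y)$ is replaced by
$(JX,JY)$, which is the definition of \emph{quasi-K\"ahler} \cite{GH}.

\subsection{The metrizability equation in matrix form}\label{matrix}
Fix a scale $\sigma$, put $\nabla=\nabla^\sigma$, and use $\sigma$ to trivialize
the density bundles. We work in complex frames $e_1,\dots,e_m$ of $TM$ for which
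the volume form $\sigma^{-m-1}$ equals $1$ on $(e_1,Je_1,\dots,e_m,Je_m)$.
Parallel transport preserves this class of frames. So covariant derivatives along
a curve can be computed as ordinary derivatives in a frame of this class.

Vectors are columns, complex linear one-forms are rows, and $*$ is the conjugate
transpose. We identify $\ze$ with the Hermitian matrix for which
$\ze(\Re\xi,\Re\xi)=\xi\ze\xi^*$ for all rows $\xi$. Changes of frame have
determinant of modulus one. Hence $\det\ze$ is a well-defined function and the
adjugate matrix $\adj\ze$ is a well-defined Hermitian form on $TM$. The function
$\det\ze$ represents the scale-independent section $\tau=\bdet(\ze)$ of
$\cE(1,1)_\R$. (Another normalization of $\bdet$ would only multiply the metrics
in Theorem \ref{main} by a positive constant.) Put
\begin{equation}\label{slots}
\mu^a=\frac1{2m}\nabla_b\ze^{ab},\qquad
\rho=\frac1{2m}\nabla_a\mu^a+\frac{R_{ab}\ze^{ab}}{4m(m+1)} .
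\end{equation}
Contracting \eqref{meteq} with $X^c\alpha_a\alpha_b$ gives
$(\nabla_X\ze)(\alpha,\alpha)=2\alpha(X)\alpha(\mu)+2\alpha(JX)\alpha(J\mu)$.
Taking $\alpha=\Re\xi$, we see that \eqref{meteq} is the matrix equation
\begin{equation}\label{mateq}
\nabla_X\ze=X\mu^*+\mu X^*\qquad\text{for all }X\in TM.
\end{equation}
In the splitting of the cotractor bundle given by $\nabla$, the prolongation is
the Hermitian matrix
\begin{equation}\label{L}
L(\ze)=\begin{pmatrix}\ze&-\mu\\-\mu^*&\rho\end{pmatrix}.
\end{equation}
In \cite[Section 3]{CG} and \cite{FG} it is written as the triple
$(\ze,-2\mu,\rho)$, whose middle slot accounts for both off-diagonal blocks.

One may take \eqref{L} as the definition, since its signature does not depend on
the choices made. Indeed, for $\hat\nabla=\nabla+\Upsilon$ the Leibniz rule gives
$\hat\nabla_X\ze=\nabla_X\ze+Xu\ze+\ze u^*X^*$, so \eqref{mateq} persists with
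$\hat\mu=\mu+\ze u^*$. Substituting this and
$\hat R_{ab}\ze^{ab}=(R_{ab}-2(m+1)\nabla_a\Upsilon_b)\ze^{ab}$ in \eqref{slots}
gives $\hat\rho=\rho+2\Upsilon(\mu)+u\ze u^*$. Thus \eqref{L} changes by
congruence with $\left(\begin{smallmatrix}I&0\\-u&1\end{smallmatrix}\right)$.
Changes of frame and of trivialization also act by congruences.

\section{Induced stratifications}\label{results}

\subsection{Three identities}
Given a solution $\ze$ and a scale, define a complex linear one-form and a real
function by
\[
\nu=\mu^*\adj\ze,\qquad S=\det L(\ze).
\]
Both are smooth across $\cD(\ze)$, because the adjugate is polynomial in the
entries of $\ze$.

\begin{lemma}\label{key}
For every solution of \eqref{meteq}, and in every scale,
\begin{align}
d\tau&=2\Re\nu,\label{jacobi}\\
\nu\ze&=\tau\mu^*,\label{cramer}\\
S&=\rho\tau-\nu(\mu).\label{border}
\end{align}
\end{lemma}

\begin{proof}
Jacobi's formula for the derivative of a determinant and \eqref{mateq} give
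\[
d\tau(X)=\tr\big((\adj\ze)(X\mu^*+\mu X^*)\big)=\nu(X)+\overline{\nu(X)}.
\]
Cramer's rule $(\adj\ze)\ze=\tau I$ gives \eqref{cramer}. Expanding the
determinant of \eqref{L} along its last row and column gives
$S=\rho\det\ze-\mu^*(\adj\ze)\mu$, which is \eqref{border}.
\end{proof}

\subsection{The strata and their geometry}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a scale $\sigma$ on $M$. We work in it throughout, except in (ii). By
\eqref{L}, $\ze$ is the restriction of $L(\ze)$ to a complex hyperplane. So if
$L(\ze)$ is definite then $\ze$ is definite, $\cD(\ze)$ is empty, and the
argument for (ii) below applies on all of $M$. Suppose from now on that $L(\ze)$
has signature $(p+1,q+1)$, so that $p+q=m-1$.

\smallskip
(i) Restriction to a hyperplane lowers the dimension of a definite subspace by at
most one. Thus $\ze$ has at least $p$ positive and $q$ negative eigenvalues, and
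the one remaining eigenvalue has the sign of $(-1)^q\tau$. This gives the stated
signatures on
\[
M_\pm=\{\pm(-1)^q\tau>0\},\qquad M_0=\{\tau=0\}.
\]
On $M_0$, equations \eqref{jacobi} and \eqref{border} give
$d\tau(\mu)=-2S\neq0$. So $M_0$ is empty or a smooth embedded hypersurface. Since
$\tau$ changes sign across it, it separates $M_+$ from $M_-$.

\smallskip
(ii) Away from $\cD(\ze)$, use the scale $|\tau|$. In this scale $\ze$ is
represented by the tensor $g^{-1}=|\tau|\ze$, which has the signature of $\ze$,
and $\tau$ is represented by the locally constant function $\sgn(\tau)$. As $\nu$
is complex linear, \eqref{jacobi} gives $\nu=0$. Then \eqref{cramer} gives
$\mu=0$, and \eqref{mateq} says that $\nabla^\ze:=\nabla^{|\tau|}$ preserves
$\ze$ and $g$. By Section \ref{admissible}, $g$ is quasi-K\"ahler. Finally,
\eqref{slots} and \eqref{border} give
\[
R^g=4m(m+1)\rho=4m(m+1)\sgn(\tau)S\neq0 .
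\]

\smallskip
(iii) Let $r$ be the smooth function on $M$ defined by the equality of densities
$r\sigma=\pm(-1)^q\tau$. By (i), $M\setminus M_\mp=\{r\geq0\}$ is a manifold with
boundary $M_0$ and defining function $r$, and it is compact if $M$ is closed. On
its interior $\nabla^\ze=\nabla^{r\sigma}$. So \eqref{rescale} gives
$\nabla^\ze+\frac{dr}{2r}=\nabla^\sigma$, which is smooth on all of $M$.

\smallskip
(iv) Work along $M_0$. By \eqref{jacobi}, $H=TM_0\cap JTM_0$ is the kernel of
$\nu$. By \eqref{cramer} it contains the image of $\ze$, and the two are equal
because both have complex dimension $m-1$. So $\ze$ identifies $\C^m/\ker\ze$
with $H$, and induces on $H$ the Hermitian form
\[
h(X,Y)=\xi\ze\eta^*=X^*\eta^*,\qquad X=\ze\xi^*,\quad Y=\ze\eta^*,
\]
which is non-degenerate of signature $(p,q)$ by (i).

Differentiate \eqref{cramer} in a direction $X\in H$, using \eqref{mateq}. Since
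$\tau$, $d\tau(X)$ and $\nu(X)$ vanish, the result is
\[
(\nabla_X\nu)\ze=-\nu(\mu)X^*=SX^* .
\]
Multiplying on the right by $\eta^*$ gives $(\nabla_X\nu)(Y)=S\,h(X,Y)$. For
sections $X,Y$ of $H$ we therefore have $\nu(\nabla_XY)=-S\,h(X,Y)$, and
skew-symmetrizing yields
\begin{equation}\label{bracket}
\nu([X,Y])+\nu(T(X,Y))=-2iS\Im h(X,Y).
\end{equation}
The bracket is tangent to $M_0$, so $\Re\nu([X,Y])=0$, and hence
$\Re\nu(T(X,Y))=0$. Replacing $X$ by $JX$ multiplies $\nu(T(X,Y))$ by $-i$, so
the torsion term in \eqref{bracket} vanishes altogether. The one-form
$\theta=\frac1{2S}\Im\nu|_{TM_0}$ has kernel $H$, and \eqref{bracket} now reads
$d\theta(X,Y)=-\theta([X,Y])=\Im h(X,Y)$. Thus
\[
d\theta(X,JY)=\Re h(X,Y),
\]
and the Levi form is non-degenerate of signature $(p,q)$.
\end{proof}

\begin{remark}
The proof shows that $d\theta|_H$ is $J$-invariant, so the almost CR structure
is partially integrable. If $J$ is integrable then $T=0$, the metrics $g_\pm$ are
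pseudo-K\"ahler, and $M_0$ is a CR manifold.
\end{remark}

\subsection{The model}
An affine chart of the model on $\mathbb{CP}^m$ discussed in \cite{FG}
illustrates each step. Give $\C^m$ its flat connection and standard frame, and
let $E$ be a diagonal matrix with $p+1$ entries $1$ and $q$ entries $-1$. Then
$\ze=E-zz^*$ solves \eqref{mateq}, with $\mu=-z$ and $\rho=-1$. The matrix
$L(\ze)$ is congruent to $\operatorname{diag}(E,-1)$, and
\[
\tau=(-1)^q(1-z^*Ez),\qquad S=(-1)^{q+1},\qquad \nu=S\,z^*E .
\]
So $M_0$ is the hyperquadric $z^*Ez=1$, on which $\theta=\frac12\Im(z^*E\,dz)$
and $h(X,Y)=X^*EY$. For $q=0$, the region $M_+$ is the unit ball and
$g_+^{-1}=(1-|z|^2)(I-zz^*)$ is the inverse of the complex hyperbolic metric,
with scalar curvature $-4m(m+1)$.

\end{document}
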